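# A Zelevinsky theorem for non-semisimple towers of algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thibon asked which Hopf algebras are Grothendieck groups of towers of algebras. We answer this for towers generated in degrees at most two whose first term is semisimple. The Hopf algebras that occur are exactly the graph products of four kinds of standard factors. The decomposition as a graph product holds without the generation hypothesis. Also without that hypothesis, we prove the Bergeron–Lam–Li classification conjecture except in one degenerate case. For arbitrary towers with dual Grothendieck Hopf algebras, we show that the 0-Ariki–Koike–Shoji algebras have the largest possible number of simple modules. In particular, the Malvenuto–Reutenauer and Loday–Ronco Hopf algebras never occur.

## 1. Introduction

### The problem and previous results

We work over $\mathbb C$. A *tower* is a sequence of finite-dimensional algebras $A_n$, with $A_0=\mathbb C$, and associative unital embeddings $A_m\otimes A_n\to A_{m+n}$ that make $A_{m+n}$ projective on both sides. Put
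$$G(A)=\bigoplus_n G_0(A_n),\qquad K(A)=\bigoplus_n K_0(A_n).$$
We call $A$ a *Hopf tower* if induction and restriction make these groups Hopf algebras, dual under $\langle P,M\rangle=\dim\operatorname{Hom}(P,M)$. This is the setting of [BL, BLL]. We always equip $K(A)$ with its basis of indecomposable projectives. It then determines $G(A)$ with its basis of simple modules.

The basic examples are the Hecke towers $H(a,b)$, with quadratic relation $\mathsf T_i^2=a\mathsf T_i+b$. We write $H(q)=H(q-1,q)$. Their Hopf algebras will be called the *standard factors*.

| Tower | $K(A)$ | Basis |
|---|---|---|
| $H(q)$, $q=1$ or generic | $\mathrm{Sym}$ | Schur functions |
| $H(q)$, $q$ of order $e\ge2$ | $\mathrm{Sym}^{(e)}=\mathrm{Sym}\cap\mathbb Q[p_j:e\nmid j]$ | canonical basis [LLT, Ar] |
| $H(0)$ | $\mathbf{NSym}$ | ribbons [KT] |
| nilCoxeter, $H(0,0)$ | $\mathbb Z[x]$ | monomials [Kh] |

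Hivert, Novelli and Thibon [HNT1] showed that the 0-Ariki–Koike–Shoji algebras give the Mantaci–Reutenauer algebra $\mathbf{MR}^{(r)}$, the free product of $r$ copies of $\mathbf{NSym}$. They also conjectured a tower for the Loday–Ronco algebra [HNT2]. Partial categorifications of that algebra were obtained by Virmaux [Vi].

Thibon's classification problem is recorded in [BLL, §1.5]. The best general results I know are the following.

* If all $A_n$ are semisimple, then $K(A)$ is a tensor power of $\mathrm{Sym}$ (Zelevinsky [Ze]).
* Every Hopf tower has $\dim A_n=(\dim A_1)^n\,n!$ (Bergeron, Lam and Li [BLL]).

Bergeron, Lam and Li conjectured that $K(A)$ is a standard factor whenever $A_1=\mathbb C$ [BLL, §6, weak version]. They observed that Zelevinsky's theorem gives the case where every $A_n$ is semisimple.

### New results

Let $I$ be the set of isomorphism classes of simple $A_1$-modules. Its elements are called *colours*.

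**Theorem 1.** In any Hopf tower with $r$ colours, $A_n$ has at most $r(r+1)^{n-1}$ simple modules for $n\geq 1$.

The 0-Ariki–Koike–Shoji algebras attain this bound for every $n$ [HNT1]. For $r=1$ the bound reads $1,2,4,8,\dots$. It therefore excludes the following Hopf algebras and their duals, in any basis:

* Malvenuto–Reutenauer and Loday–Ronco, of ranks $6$ and $5$ in degree $3$;
* Poirier–Reutenauer and Connes–Kreimer, of ranks $10$ and $9$ in degree $4$.

In particular, the tower sought in [HNT2] cannot be a Hopf tower.

Let $\Gamma$ be a simple graph on $I$, and let $K^c$, for $c\in I$, be connected graded Hopf algebras with bases. Their *graph product* is their free product modulo the relations $[K^i,K^j]=0$ for the edges $ij$ of $\Gamma$. A product of basis elements of positive degree is a *reduced monomial* if the permitted commutations cannot make two factors of the same colour adjacent. The reduced monomials, up to these commutations, form the distinguished basis of the graph product.

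**Theorem 2.** Let $A$ be a Hopf tower with $A_1$ semisimple. There are a graph $\Gamma$ on $I$ and Hopf towers $A^c$ with $A^c_1=\mathbb C$ such that $K(A)$, with its basis, is the graph product of the $K(A^c)$.

Call a Hopf tower with $A_1=\mathbb C$ *nil* if $A_2$ is not semisimple and all simple $A_3$-modules have dimension one. Call a tower *quadratically generated* if each $A_n$, $n\ge2$, is generated by the subalgebras $A_1^{\otimes(i-1)}\otimes A_2\otimes A_1^{\otimes(n-i-1)}$.

**Theorem 3.** Let $A$ be a Hopf tower with $A_1=\mathbb C$.

(a) If $A$ is not nil, then $K(A)$, with its basis, is $\mathrm{Sym}$, $\mathbf{NSym}$ or some $\mathrm{Sym}^{(e)}$.

(b) If $A$ is nil and quadratically generated, then $K(A)=\mathbb Z[x]$, with its monomial basis.

Thus semisimplicity of the two-dimensional algebra $A_2$ already implies the conclusion of the Bergeron–Lam–Li conjecture.

**Theorem 4 (classification).** Let $A$ be a Hopf tower with $A_1$ semisimple. Suppose that $A$ is quadratically generated, or that no $A^c$ is nil. Then $K(A)$, with its basis, is the graph product of standard factors over a unique labelled graph. In particular, $G(A)$ is commutative. Conversely, every graph product of finitely many standard factors comes from a quadratically generated Hopf tower with $A_1$ semisimple.

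Zelevinsky's case is the complete graph labelled by $\mathrm{Sym}$. The case of [HNT1] is the edgeless graph labelled by $\mathbf{NSym}$.

**What is not proved.** The Bergeron–Lam–Li conjecture remains open for nil towers that are not quadratically generated. When $A_1$ is not semisimple, only Theorem 1 applies.

## 2. Reciprocity and the universal bound

We identify modules with their classes and write induction as a product. We write $P_V$ for the projective cover of a simple module $V$. A *factor* of a module means a composition factor.

**Lemma 2.1.** Let $T,U,V$ be simple modules over $A_m,A_n,A_{m+n}$.

(a) The multiplicity of $P_T\otimes P_U$ as a summand of $\operatorname{Res}P_V$ is $[T\cdot U:V]$.

(b) If $T\otimes U$ is a submodule or a quotient of $\operatorname{Res}V$, then $V$ is a factor of $T\cdot U$.

*Proof.* Part (a) is the duality of $K$ and $G$. For a submodule, (b) is Frobenius reciprocity. A quotient of $\operatorname{Res}V$ is a quotient of $\operatorname{Res}P_V$, so (a) applies. ∎

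**Proof of Theorem 1.** Let $g_n$ be the rank of $G_n$, and let $x_c\in G_1$ be the simple module of colour $c$. Define operators on $G$ by
$$U_cM=Mx_c,\qquad \Delta_{n-1,1}M=\sum_cD_cM\otimes x_c.$$
As in [BLL], the Hopf axiom gives $D_cU_c=U_cD_c+1$. Hence
$$\operatorname{tr}(U_cD_c|G_n)=\operatorname{tr}(D_cU_c|G_{n-1})=g_{n-1}+\operatorname{tr}(U_cD_c|G_{n-1})=g_{n-1}+\dots+g_0 .$$
By Lemma 2.1(b), every diagonal entry of $\sum_cU_cD_c$ in the basis of simple $A_n$-modules is at least $1$. So $g_n\le r(g_0+\dots+g_{n-1})$, and the bound follows by induction. ∎

A *deletion* of a word is a word obtained by removing one letter. The number of distinct deletions equals the number of runs. We need the following well-known fact (compare [Le]).

**Lemma 2.2.** Distinct binary words $u,v$ of equal length have at most two common deletions. If they have two, then
$$u=pas,\qquad v=p\bar as,$$
where $a$ is alternating of length at least $2$ and $\bar a$ is its complement. The common deletions are then $pa's$ and $p\bar a's$, where $a'$ is $a$ without its last letter. They determine $\{u,v\}$.

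*Proof.* A common deletion can be obtained by deleting the first position of disagreement in one word and the last in the other. If both choices work, each of the two segments between these positions is a shift of the other in both directions. The segments are therefore complementary alternating words. The two deletions differ at every position of $a'$, so they determine $p$, $s$ and $\{a,\bar a\}$. ∎

## 3. Proof of Theorem 2

### The graph and the one-colour towers

Choose a basic idempotent $\iota\in A_1$, and replace $A_n$ by $\iota^{\otimes n}A_n\iota^{\otimes n}$. The idempotent $\iota^{\otimes n}$ is already full in $A_1^{\otimes n}$. So this Morita equivalence preserves the tower axioms, the based Hopf algebras and quadratic generation. We may thus assume $A_1=\mathbb C^I$.

Words $u\in I^n$ give orthogonal idempotents $1_u\in A_n$ with sum $1$. Put $\operatorname{supp}M=\{u:1_uM\ne0\}$. Let $y_c\in K_1$ be the class of colour $c$. The module $A_n1_u$ has class $y_u=y_{u_1}\cdots y_{u_n}$ in $K$ and class $x_{u_1}\cdots x_{u_n}$ in $G$. Since the $x_c$ are primitive,
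$$\dim 1_vA_n1_u=\#\{w\in\mathfrak S_n:wu=v\}.$$
In particular $1_{c^n}$ is central, and the algebras $A^c_n=A_n1_{c^n}$ form a Hopf tower.

For $i\ne j$, the part of $A_2$ of content $\{i,j\}$ has a basis
$$1_{ij},\quad 1_{ji},\quad \alpha\in1_{ji}A_21_{ij},\quad \beta\in1_{ij}A_21_{ji}.$$
Either it is a matrix algebra, or $\alpha\beta=\beta\alpha=0$. In the first case, join $i$ and $j$ in $\Gamma$.

Call words *equivalent* if they are related by swaps of neighbouring letters joined in $\Gamma$. Every support is a union of equivalence classes. By the projection lemma [CP], words of equal content are equivalent exactly when their subwords on $\{i,j\}$ agree for every non-edge $ij$.

For an $A_n$-module $M$, let $M[c^b]=(1\otimes1_{c^b})M$, a module over $A_{n-b}\otimes A_b^c$. Let $\varepsilon_c(M)$ be the largest $b$ for which it is nonzero. The next lemma uses the argument of Grojnowski and Vazirani [GV].

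**Lemma 3.1.** For $b\geq1$, the map $V\mapsto V[c^b]$ is a bijection from the simple $A_n$-modules with $\varepsilon_c(V)=b$ to the simple $A_{n-b}\otimes A^c_b$-modules $T\otimes S$ with $\varepsilon_c(T)=0$.

*Proof.* If $\varepsilon_c(T)=0$, the Hopf axiom gives $\varepsilon_c(T\cdot S)=b$ and $(T\cdot S)[c^b]=T\otimes S$. So exactly one factor $V$ of $T\cdot S$ has $V[c^b]\neq0$, and this factor has $V[c^b]=T\otimes S$.

Conversely, suppose $\varepsilon_c(V)=b$ and choose a simple submodule $T\otimes S\subset V[c^b]$. Maximality of $b$ gives $\varepsilon_c(T)=0$. Frobenius reciprocity makes $V$ a factor of $T\cdot S$. ∎

### Supports of simple modules

**Proposition 3.2.** Let $V$ be a simple $A_n$-module.

(i) Its support is a single equivalence class.

(ii) If $b=\varepsilon_c(V)>0$ and $V[c^b]=T\otimes S$, then $P_V=P_T\cdot P_S$.

*Proof.* We first record a criterion.

(†) The conclusion of (ii) holds if some $u\in\operatorname{supp}V$ ends in $c^b$ and every simple $W$ with $u\in\operatorname{supp}W$ has $\varepsilon_c(W)=b$.

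Indeed, $\dim\operatorname{Hom}(P_TP_S,W)=[W[c^b]:T\otimes S]$. If this is nonzero, then $u\in\operatorname{supp}W$. Lemma 3.1 then gives $W=V$ and multiplicity one.

By (†), statement (i) in degree $n$ implies (ii) in degree $n$. We prove (i) by induction. It is clear for $n\le2$. Call a simple module $V$ *bad* if its support contains inequivalent words $u,v$.

*Step 1: a bad module involves exactly two colours, and they are not joined.* The module $P_V$ is a summand of both $A_n1_u$ and $A_n1_v$. The coproducts of $y_u$ and $y_v$ therefore give:

(‡) If $P_T\otimes y_c$ is a summand of $\operatorname{Res}P_V$, then $\operatorname{supp}T$ contains a word obtained by deleting a $c$ from $u$, and also one obtained by deleting a $c$ from $v$.

Such a summand exists for every colour $c$ of $u$. To see this, note that every projective $A_2$-module $P$ has $\dim1_{ij}P=\dim1_{ji}P$. Hence $\operatorname{supp}P_V$ is stable under all permutations, and contains a word ending in $c$.

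Choose a non-edge $ij$ on which the subwords of $u$ and $v$ differ. If a third colour $c$ occurred, (‡) would give a bad $T$ of degree $n-1$. So only $i$ and $j$ occur.

*Step 2: some bad module has a word with two runs in its support.* Among all words in supports of bad $A_n$-modules with colours $i,j$, choose $u$ with the longest final run. Let $V$ be a bad module whose support contains $u$ and some $v\ne u$.

A simple module whose support contains $u$ is either bad or supported on $u$ alone. So (†) applies. Together with the induction hypothesis, it gives $P_V=P_1\cdots P_k$, with one one-colour projective for each run of $u$.

Expand the coproduct of this product. For each deletion $u'$ of $u$, we obtain a summand $P_T\otimes y_c$ of $\operatorname{Res}P_V$ with $\operatorname{supp}T=\{u'\}$. By (‡), every deletion of $u$ is a deletion of $v$. Lemma 2.2 shows that $u$ has at most two runs. After renaming the colours, $u=i^aj^b$.

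*Step 3: contradiction.* The word $v$ has consecutive letters $ji$, say in positions $s,s+1$. Let $v'$ be obtained by swapping them. Put
$$B=A_1^{\otimes(s-1)}\otimes A_2\otimes A_1^{\otimes(n-s-1)},$$
and let $Y$ be the one-dimensional $B$-module supported on $v$.

By duality, the multiplicity of $B1_v$ in the projective left $B$-module $A_n1_u$ is $\langle y_u,\operatorname{Ind}Y\rangle$. The multiplicity of $1_vB$ in the projective right $B$-module $1_uA_n$ is $\dim(1_uA_n\otimes_BY)$, which is the same number. Since $ji$ is not a subsequence of $u$, the iterated coproduct of $y_u$ shows that this number is zero.

The only other indecomposable projectives on which $1_v$ is nonzero are $B1_{v'}$ on the left and $1_{v'}B$ on the right. Placing $\alpha,\beta$ in positions $s,s+1$, we get
$$1_vA_n1_u\subset\alpha A_n,\qquad 1_uA_n1_v\subset A_n\beta .$$
Since $\beta\alpha=0$, we have $1_uA_n1_vA_n1_u=0$. This is impossible, because $V$ is simple and both $1_uV$ and $1_vV$ are nonzero. ∎

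### Conclusion of the proof

A monomial in the bases of the $K(A^c)$ has a word, obtained by repeating the colour of each factor according to its degree.

By induction, every reduced monomial equals some $P_V$, where $\operatorname{supp}V$ is the class of its word. Indeed, if its last factor $P_S$ has colour $c$, the preceding factors multiply to some $P_T$ with $\varepsilon_c(T)=0$. Lemma 3.1 and Proposition 3.2 then apply. The same two results show that every $P_V$ arises in this way.

Let $ij$ be an edge, and let $P,Q$ be indecomposable projectives of colours $i,j$. Apply Proposition 3.2(ii) to $PQ$ with $c=i$. This gives $PQ=Q'P'$, with $P',Q'$ indecomposable of colours $i,j$. Comparing coproduct components in $K(A^i)\otimes K(A^j)$ gives $P'=P$ and $Q'=Q$. So there is a Hopf morphism from the graph product to $K(A)$.

Finally, suppose two reduced monomials give the same $P_V$. Choose $c$ with $b=\varepsilon_c(V)>0$. Both monomials can be commuted to end in a factor of colour $c$. The module $V[c^b]$ determines that factor and the product of the others. By induction, the monomials agree up to commutation. Hence the morphism is a bijection on bases. ∎

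## 4. One colour: the Hecke relations

In Sections 4–6 we assume $A_1=\mathbb C$, and write $x$ for its simple module. Then
$$[A_n]=x^n,\qquad \dim A_n=n!,\qquad \dim P_V=[x^n:V].$$

**Proposition 4.1.** If $A$ is not nil, there are $q\in\mathbb C$ and homomorphisms $\varphi_n:H_n(q)\to A_n$ with the following properties.

* They are bijective for $n\le2$.
* They respect the embeddings, except that for $q=-1$ the second tensor factor may be twisted by an automorphism acting trivially on $G_0$.
* Pullback gives a coalgebra morphism $\psi:G(A)\to G(H(q))$ that is multiplicative in degrees at most $3$.

*Proof when $A_2$ is semisimple.* We derive the braid relation from two idempotents, in the spirit of Kazhdan and Wenzl [KW]. Choose a nontrivial idempotent $\pi\in A_2$, with shifts $\pi_i\in A_n$. Put
$$d=\pi_1-\pi_2,\qquad M_+=A_3\pi_1,\qquad M_-=A_3(1-\pi_1).$$
By the Hopf axiom, both modules have dimension $3$. Both $1-\pi_i$ have rank one on $M_+$, and both $\pi_i$ have rank one on $M_-$.

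Rank-one idempotents $f,g$ with $\operatorname{tr}(fg)=\tau$ satisfy
$$(f-g)^2f=(1-\tau)f,\qquad (f-g)^3=(1-\tau)(f-g).$$
Let $\tau_\pm$ be the corresponding traces on $M_\pm$. We claim that they are equal.

Otherwise we may assume by symmetry that $\tau_+\ne1$. Let $E\in\mathbb C[d^2]$ be the spectral idempotent of $d^2$ for the eigenvalue $1-\tau_+$. The eigenvalues of $d^2$ on $M_-$ lie in $\{0,1-\tau_-\}$. So $EM_-=0$, and hence $E(1-\pi_1)=0$. But $E$ is the identity on $(1-\pi_1)M_+\neq0$. This proves the claim.

With $\tau=\tau_\pm$, we get $d^3=(1-\tau)d$ in $A_3$. Equivalently,
$$\pi_1\pi_2\pi_1-\tau\pi_1=\pi_2\pi_1\pi_2-\tau\pi_2 .$$
Choose $q\ne-1$ with $\tau=q/(1+q)^2$, and set $\varphi_n(\mathsf T_i)=(1+q)\pi_i-1$.

The modules $A_3\pi_2$ and $A_3(1-\pi_2)$ give the same $\tau$. Indeed, the relation $d^3=(1-\tau)d$ determines $\tau$ unless $d=0$, and then all four traces are $1$. Thus $1,\pi_1,\pi_2,\pi_1\pi_2$ have the same traces on these four induced modules as in the Hecke tower. These traces determine classes in $G_0(H_3(q))$, so $\psi$ is multiplicative in degree $3$.

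*Proof when $A_2=\mathbb C[t]/(t^2)$.* Let $t_i$ be the shifts of $t$. Since $A$ is not nil, the six-dimensional algebra $A_3$ has a simple module $L$ of dimension $2$. Projective $A_3$-modules are free over $\mathbb C[t_1]$, so they have even dimension. As $2\dim P_L\le6$, the module $L$ is projective. The same argument on the right shows that it is injective. Hence
$$A_3=\operatorname{End}(L)\times R,\qquad \dim R=2.$$

Both $t_1$ and $t_2$ act freely on $L$ and on $R$. In $R$ we therefore have $t_2=\kappa t_1$ with $\kappa\ne0$.

If $\operatorname{tr}_L(t_1t_2)=0$, then $t_1,t_2$ are proportional on $L$ as well. Then $t_2\in t_1A_3$, so $t_3\in t_1A_4$ and $t_1t_3=0$. This contradicts the injectivity of $A_2\otimes A_2\to A_4$. We may thus rescale $t$ so that $\operatorname{tr}_L(t_1t_2)=1$.

Put $u_i=\kappa^{-i}t_i$ and $b_i=\kappa^{-2i-1}$. Checking on $L$ and $R$ gives
$$u_iu_{i+1}u_i-b_iu_i=u_{i+1}u_iu_{i+1}-b_iu_{i+1}.\tag{1}$$
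We claim that $\kappa^2=1$.

Let $\chi$ be the trace of the left regular representation of $A_n$, divided by $n!$. The formula for $\Delta(x^n)$ gives $\chi(a\otimes b)=\chi(a)\chi(b)$. Also $\chi(t_1t_2)=1/3$.

Write $[i_1\dots i_k]=\chi(u_{i_1}\cdots u_{i_k})$. We have $[1235]=[1345]=0$, since these words square to zero. We have $[123545]=[121345]=0$, since commutations and a cyclic shift produce the square of a generator. Using (1), commutations and cyclic shifts, we find
$$\begin{aligned}
[123454]&=b_4[1234],\\
[123454]=[124345]&=[123435]+b_3[1245],\\
[123435]=[132345]&=[123245]-b_2[1245],\\
[123245]=[212345]&=b_1[2345].
\end{aligned}$$
Put $\xi=t_1t_2t_3t_4$. Since $u_iu_{i+1}=b_it_it_{i+1}$, these identities combine to
$$b_1b_4(b_3-b_2)\bigl(\chi(\xi)-\tfrac19\bigr)=0 .$$
If $\kappa^2\neq1$, the trace of $\xi$ on $A_5$ is therefore $120/9$. We show that this trace is an integer.

Consider the abstract algebra on $t_1,\dots,t_4$ defined by $t_i^2=0$, distant commutation and (1). Braid moves and cyclic shifts turn any word into one that contains a square or has distinct letters in increasing order [GP, Theorem 3.2.9]. Each use of (1) introduces only nonempty shorter words of the same parity. So, modulo commutators, $\xi^k$ is a linear combination of $\xi$ and the $t_it_j$ with $i<j$.

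The products $t_it_j$ with $j>i+1$ are nilpotent. Hence there are constants $\lambda_k,\mu_k$ such that
$$\operatorname{tr}\xi^k=\lambda_k\operatorname{tr}(t_1t_2)+\mu_k\operatorname{tr}\xi$$
on every module on which the three products $t_it_{i+1}$ have equal traces.

This applies to $A_5$. It also applies to the cell modules of the Temperley–Lieb quotient, defined by $t_it_{i\pm1}t_i=t_i$. In that quotient $\xi^3=\xi^2=t_1t_3t_2t_4$.

* On the cell module with three through strands, $\xi^2=0$ and $\operatorname{tr}(t_1t_2)=1$. So $\lambda_k=0$.
* On the cell module with one through strand, $\xi^2$ is an idempotent of rank one. So $\mu_k=1$.

Thus $\operatorname{tr}\xi^k=\operatorname{tr}\xi$ on $A_5$ for all $k\ge1$. All nonzero eigenvalues of $\xi$ are then $1$, and its trace is an integer. This proves $\kappa=\pm1$.

Now (1) shows that $\mathsf T_i\mapsto\sqrt{-\kappa}\,u_i-1$ defines a homomorphism $\varphi_n:H_n(-1)\to A_n$. It is bijective for $n\le3$. If $\kappa=-1$, the embeddings are twisted by powers of the automorphism $\mathsf T_i\mapsto-\mathsf T_i-2$. This automorphism conjugates the labels of Specht classes. It therefore acts trivially on $G(H(-1))_{\mathbb Q}=\mathrm{Sym}_{\mathbb Q}/(p_2,p_4,\dots)$. ∎

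Comparing coproducts gives the following fact, which we use repeatedly.

**Lemma 4.2.** Suppose $\psi$ is multiplicative in degrees below $n$. If $M,N$ have positive degrees with sum $n$, then $\psi(MN)-\psi(M)\psi(N)$ is primitive. ∎

**Proof of Theorem 3(b).** Here $t_1,t_2$ generate $A_3$ and lie in its radical, which therefore has dimension $5$. By freeness, $t_1A_3$ has dimension $3$. It is spanned by the alternating words beginning with $t_1$, so it is uniserial with basis $t_1,\ t_1t_2,\ t_1t_2t_1$. The analogous statement holds for $t_2A_3$.

These two right ideals sum to the radical, so they meet in a common one-dimensional socle. Hence $t_1t_2t_1$ is a nonzero multiple of $t_2t_1t_2$. Every nonreduced word in the $t_i$ now vanishes. So each $A_n$ is local, and $K(A)=\mathbb Z[x]$. ∎

## 5. The case $q\ne0$

Write $H_n=H_n(q)$. Let $e$ be minimal with $1+q+\dots+q^{e-1}=0$, and put $e=\infty$ if there is no such integer. Let $\eta_j=\eta_j^{(n)}$ be the Specht module of shape $(n-j,1^j)$. We use four known facts.

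* **(H1)** [LLT, Ar] We have $G(H)_{\mathbb Q}=\mathrm{Sym}_{\mathbb Q}/(p_e,p_{2e},\dots)$ and $K(H)=\mathrm{Sym}^{(e)}$. The Cartan map identifies them over $\mathbb Q$. Projectives and simples are then dual bases for the positive definite Hall form. The primitives of degree $n$ in $G(H)_{\mathbb Q}$ are the multiples of $p_n=\sum_j(-1)^j\eta_j$, which vanishes if $e\mid n$.
* **(H2)** [Ma] Blocks are determined by $e$-cores, and the Specht module of an $e$-core is simple and projective. The nonsimple indecomposable projectives of $H_e$ have classes $\eta_{j-1}+\eta_j$ for $1\le j<e$.
* **(H3)** [CMT, Ma] If $e\ge3$ and $e\nmid n$, the $\eta_j$ are simple and pairwise nonisomorphic. For any $e$ and $n\ge3$, the class $\eta_1$ is simple if $e\nmid n$, and $\eta_1-\eta_0$ is simple if $e\mid n$.
* **(H4)** [Du, Theorem 3.1; No] Every $H_n$-module is relatively projective for the parabolic subalgebra of $\mathfrak S_e^{\lfloor n/e\rfloor}$. So for $2\le n\ne e$, a module that is projective over all proper parabolic subalgebras is projective.

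**Proposition 5.1.** If $q\neq0$, every $\varphi_n$ is an isomorphism.

*Proof.* Let $n\ge3$, and assume the result in lower degrees.

Suppose first that $n\ne e$. By (H4), projective $A_n$-modules are projective over $H_n$. It suffices to prove $\psi(x^n)=x^n$. For then $A_n$ is free of rank one over $H_n$ by (H1), so $\varphi_n$ is injective and hence bijective.

The equality holds for $n=3$ by Proposition 4.1, and for $e\mid n$ by Lemma 4.2. This leaves Cases 1 and 2 below. Case 3 treats $n=e$.

*Case 1: $n\ge4$, $e\ge3$ and $e\nmid n$.* Choose $k\in\{1,2\}$ with $e\nmid n-k$. Let $Q$ be an indecomposable projective $H_{n-k}\otimes H_k$-module with top $D$. Lemma 4.2 gives
$$\psi(\operatorname{Ind}^{A_n}Q)=\operatorname{Ind}^{H_n}Q+\gamma p_n$$
for some $\gamma\in\mathbb Q$. The left side is the class of a projective module. Pairing it with $\eta_j$ gives
$$[\operatorname{Res}\eta_j:D]+(-1)^j\gamma\ge0.\tag{2}$$

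By Pieri's rule, $\operatorname{Res}\eta_j=\eta_{j-1}+\eta_j$ when $k=1$. When $k=2$,
$$\operatorname{Res}\eta_j=(\eta_{j-1}+\eta_j)\otimes\eta_0+(\eta_{j-2}+\eta_{j-1})\otimes\eta_1 .$$
By (H3), the first term in (2) vanishes except for at most two consecutive $j$. Since $n\geq4$, it vanishes for some even $j$ and some odd $j$. So $\gamma=0$. Summing over the summands $Q$ of the regular module gives $\psi(x^n)=x^n$.

*Case 2: $e=2$ and $n\ge5$ is odd.* Define a linear form $\gamma$ on $G_0(H_{n-1})_{\mathbb Q}$ by
$$\psi(Mx)=Mx+\gamma(M)p_n .$$
Let $D_0=\eta_0^{(n-1)}$ and $D_1=\eta_1^{(n-1)}-\eta_0^{(n-1)}$, with projective covers $Q_0,Q_1$.

Inequality (2) for $j=0,1$ shows that $\gamma(Q_1)\ge0$, and that $\gamma$ vanishes on every indecomposable projective other than $Q_0,Q_1$. So $\gamma=\langle v,\cdot\rangle$ with $v=\gamma(Q_0)D_0+\gamma(Q_1)D_1$, and
$$\langle v,v\rangle=\gamma(Q_0)\gamma(D_0)+\gamma(Q_1)\gamma(D_1).\tag{3}$$

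Write $p_n=X_0-X_1$, where $X_0$ and $X_1$ are the sums of the $\eta_j$ with $j$ even and odd. Both have dimension $2^{n-2}$. They lie in different blocks, with cores $(1)$ and $(2,1)$.

The class $D_1x=s_{(n-2,2)}+s_{(n-2,1,1)}-s_{(n)}$ lies in the first block. Since $\psi(D_1x)$ is the class of a module, $\gamma(D_1)\le0$.

The sum $X_0+X_1$ is the Schur $P$-function of degree $n$ with one part. It belongs to $K(H)$ and pairs to $1$ with $p_n$. Hence $\gamma(D_0)$ is an integer. The two block components of $\psi(D_0x)$ have dimensions
$$1+2^{n-2}\gamma(D_0)\qquad\text{and}\qquad n-1-2^{n-2}\gamma(D_0).$$
Both are nonnegative, so $\gamma(D_0)=0$. Now (3) gives $\langle v,v\rangle\le0$, and therefore $\gamma=0$.

*Case 3: $n=e\ge3$.* There are no nonzero primitives in degree $e$, so $\psi$ is multiplicative in that degree. In particular, every simple $H_e$-module is a factor of $A_e$.

We now pass to degree $e+1$. Let $a+b=e+1$ with $2\le a,b\le e-1$. Lemma 4.2 gives
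$$\psi\bigl(s_{(a)}\cdot s_{(1^b)}\bigr)=\eta_{b-1}+\eta_b+\gamma p_{e+1}.$$
The $e+1\ge4$ hooks are distinct simple modules, so nonnegativity forces $\gamma=0$. Thus each $\eta_j^{(e+1)}$ with $1\le j<e$ is a factor of the pullback of an $A_{e+1}$-module.

These hooks are $e$-cores. Their restrictions to $H_e$ are therefore projective, with classes $\eta_{j-1}+\eta_j$. By (H2), the kernel of $\varphi_e$ annihilates every indecomposable projective $H_e$-module. So it is zero. ∎

## 6. The case $q=0$

We recall the following facts from [KT]. The simple $H_n(0)$-modules have dimension one. They correspond to the fundamental quasisymmetric functions $F_w$, with $w\in\{+,-\}^{n-1}$. A minus sign marks a descent, and $\pi_i$ acts by $1$ or $0$ according as $w_i=+$ or $-$.

Restriction cuts $w$ at one letter and discards that letter. Multiplication is given by shuffling permutations. In particular, $F_zx$ is the sum, without repetition, of the $F_w$ such that $z$ is a deletion of $w$. The primitives of degree $n$ are the multiples of $\sum_w(-1)^{\#\{i:\,w_i=-\}}F_w$.

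Call $+^{n-1-j}-^j$ the $j$th *hook word*. A shuffle of two permutations is unimodal only if both are unimodal. If they have $j_1$ and $j_2$ descents, a unimodal shuffle has $j_1+j_2$ or $j_1+j_2+1$ descents. Also, a Schur function contains at most one hook word.

So a product of two $F$'s, or of two Schur functions, contains at most two hook words, and their indices are consecutive. In degree $n\ge4$, such a product omits a hook word of each parity. This proves:

(∗) If $n\ge4$ and $\psi(M)$, for an $A_n$-module $M$, differs by a primitive from such a product or from a Schur function, then the difference is zero.

In degree $3$ we have $\psi(x^3)=F_{++}+2F_{+-}+2F_{-+}+F_{--}$. A two-dimensional simple module occurs at least twice in $A_3$, so its character must be $s_{(2,1)}$. There are thus two possibilities. Either all simple $A_3$-modules have dimension one, or $A_3$ is semisimple with characters $s_{(3)},s_{(2,1)},s_{(1^3)}$.

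**Proposition 6.1.** In the first case, $\psi$ maps the simple modules bijectively onto the $F_w$.

*Proof.* Assume this below degree $n\ge3$. Then $\psi$ is multiplicative in degree $n$, by Proposition 4.1 or by Lemma 4.2 and (∗). Write $w^\circ$ for $w$ without its last letter.

A simple module with character $F_w$ is a factor of $F_{w^\circ}x$, which contains $F_w$ once. So there is at most one such module. Every $F_w$ occurs in $\psi(x^n)$. It therefore suffices to exclude a simple module $V$ of dimension at least $2$, and we may assume $n\ge4$.

Let $\Sigma$ be the set of words $z$ such that $V$ is a factor of $F_zx$. By Lemma 2.1(b), the top and socle of $\operatorname{Res}_{A_{n-1}}V$ involve only words in $\Sigma$. In particular $\Sigma$ is nonempty, so $\psi(V)$ is multiplicity-free. Every $z\in\Sigma$ is a deletion of every word of $V$.

Suppose $\Sigma=\{z\}$. If $F_z$ occurred only once in $\operatorname{Res}V$, it would be both the top and the socle, and hence the whole module. So it occurs twice, and $V$ contains both words $z+$ and $z-$. By symmetry of the signs, assume $z=z'+$.

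The only word that ends in $-$ and has $z$ as a deletion is $z-$. Hence $(1-\pi_{n-1})V=F_{z'}\otimes F_-$, and $V$ is a factor of $F_{z'}F_-$. So this product contains the word $z'{+}{+}$.

Let $z'$ end in exactly $m$ plus signs. The final increasing run of any shuffle contributing to $F_{z'}F_-$ has at most $(m+1)+1$ entries. The word $z'{+}{+}$ requires $m+3$ entries, a contradiction.

Thus $|\Sigma|\ge2$. By Lemma 2.2, $V$ has exactly two words $u=pas$ and $v=p\bar as$, and $\Sigma$ consists of their two common deletions. Since $\operatorname{Res}V$ has length two, both $u^\circ$ and $v^\circ$ lie in $\Sigma$.

If $s$ were nonempty, $u^\circ$ and $v^\circ$ would differ in $|a|$ positions. But the two words in $\Sigma$ differ in $|a|-1$ positions. So $s$ is empty. The mirror argument, using the products $xF_z$, shows that $p$ is empty.

Now $u$ is alternating of length at least $3$, so it has a deletion $z''\notin\Sigma$. Some factor $V'\ne V$ of $F_{z''}x$ then contains $u$. This $V'$ is a factor of $F_{u^\circ}x$: use Lemma 2.1 if $\dim V'=1$, and the preceding argument otherwise. So is $V$. Hence $F_u$ occurs twice in $F_{u^\circ}x$, a contradiction. ∎

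**Proposition 6.2.** In the second case, every $A_n$ is semisimple, and $\psi$ maps the simple modules bijectively onto the Schur functions.

*Proof.* Assume this below degree $n\ge4$. By Lemma 4.2 and (∗), $\psi$ is multiplicative in degree $n$. We do not yet know that characters of $A_n$-modules are symmetric, so we first define substitutes for their Schur coefficients.

For an $A_n$-module $M$ and $k<n$, let $e_k^\perp M$ and $h_k^\perp M$ in $\mathrm{Sym}_{n-k}$ be the coefficients of $s_{(1^k)}$ and $s_{(k)}$ in $\Delta_{k,n-k}M$. Let $e_n^\perp M$ be the coefficient of $F_{-\cdots-}$ in $\psi(M)$. These classes are Schur positive. They agree with ordinary skewing when $\psi(M)$ is symmetric.

Let $\nu\vdash n$ have $\ell$ rows, and let $\bar\nu$ be $\nu$ without its first column. Put
$$a_\nu(M)=\sum_{j=0}^{n-\ell}(-1)^j\langle e_{\ell+j}^\perp M,\ h_j^\perp s_{\bar\nu}\rangle .$$
The dual Jacobi–Trudi formula gives $s_\nu=\sum_j(-1)^je_{\ell+j}\,h_j^\perp s_{\bar\nu}$. So $a_\nu(M)$ is the coefficient of $s_\nu$ whenever $\psi(M)$ is symmetric.

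We construct a simple projective module $V_\nu$ with character $s_\nu$, by descending induction on $\ell$. This suffices, because the numbers $f^\nu$ of standard tableaux satisfy $\sum_\nu(f^\nu)^2=n!$.

For $\ell=n$, the function $F_{-\cdots-}$ occurs once in $\psi(x^n)$. The simple module $V$ containing it has $\dim P_V=[x^n:V]=1$, as required.

Let $\ell<n$. Each $V_\lambda$ with more than $\ell$ rows occurs $f^\lambda$ times in $A_n$, and $a_\nu(V_\lambda)=0$. The remaining factors of $A_n$ have total character $\sum_{\ell(\lambda)\le\ell}f^\lambda s_\lambda$. So each remaining simple module $W$ has $e_k^\perp W=0$ for $k>\ell$, and
$$a_\nu(W)=\langle e_\ell^\perp W,s_{\bar\nu}\rangle\ge0 .$$

Since $a_\nu(x^n)>0$, there is a simple $V$ with $a_\nu(V)>0$. Let $\square$ be any corner of $\nu$ outside the first column. Then $e_\ell^\perp\operatorname{Res}_{A_{n-1}}V$ contains $s_{\bar\nu-\square}$. Every constituent of $\operatorname{Res}_{A_{n-1}}V$ has at most $\ell$ rows. Therefore
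$$s_{\nu-\square}\ \text{ occurs in }\ \operatorname{Res}_{A_{n-1}}V.\tag{4}$$

As $A_{n-1}$ is semisimple, $V$ is a factor of $s_{\nu-\square}\,x$. This holds for every simple module with $a_\nu>0$, while $a_\nu(s_{\nu-\square}\,x)=1$. Hence $V$ is unique, and $a_\nu(M)=[M:V]$ for all $M$. Lemma 2.1(a) now shows that $\psi(P_V)-s_\nu$ is primitive. By (∗), $\psi(P_V)=s_\nu$.

Suppose that $N=\operatorname{rad}P_V$ is nonzero. By (4), we must have $\nu_\ell=1$, $\ell\ge2$ and
$$\operatorname{Res}_{A_{n-1}}N=s_{(\nu_1,\dots,\nu_{\ell-1})}.$$
Then $h_{\nu_1}^\perp N\ne0$. Since $h_{\nu_1}^\perp s_\nu$ is a single Schur function, $h_{\nu_1}^\perp V=0$. By (4) again, every corner outside the first column lies in the first row. So $\nu$ is a hook.

The words of $s_\nu$ are now all the words with $\ell-1$ minus signs. Since $\operatorname{Res}V=s_{(\nu_1-1,1^{\ell-1})}$, the words of $V$ are exactly those ending in $+$. Some of them end in $-+$, and none ends in $+-$. This is impossible, because every $A_3$-module contains $F_{-+}$ and $F_{+-}$ equally often. Hence $V=P_V$. ∎

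Propositions 4.1, 5.1, 6.1 and 6.2 prove Theorem 3(a). ∎

## 7. Proof of Theorem 4

Quadratic generation passes to the towers $A^c$. So Theorems 2 and 3 express $K(A)$ as a graph product of standard factors. The factors are cocommutative and generate $K(A)$, so $G(A)$ is commutative.

The labelled graph can be recovered from the based algebra. Its vertices are the basis elements $y_c$ of degree one, and its edges are the commuting pairs. The factor at $c$ is spanned by the basis elements occurring in powers of $y_c$.

For the converse, fix $\Gamma$ and Hecke towers $H^c=H(a_c,b_c)$. For each content $(n_c)$ of size $n$, take the algebra of matrices over $\bigotimes_cH^c_{n_c}$ indexed by the words of that content. Let $R_n$ be the product of these algebras. It has a basis
$$g_{w,u}=E_{wu,u}\otimes\bigotimes_c\mathsf T_{w_c}\qquad(w\in\mathfrak S_n,\ u\in I^n),$$
where $w_c$ is the permutation that $w$ induces on the strands of colour $c$.

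Put $1_u=g_{1,u}$ and, for a simple transposition $s$, put $g_s=\sum_ug_{s,u}$. If $s$ recrosses two strands of the same colour $c$ that already cross in $w$, then
$$g_sg_{w,u}=a_cg_{w,u}+b_cg_{sw,u}.$$
Otherwise $g_sg_{w,u}=g_{sw,u}$.

Give $g_{w,u}$ degree equal to its number of crossings between distinct colours not joined in $\Gamma$. The multiplication rule shows that this defines an increasing algebra filtration. Let $A_n$ be the associated graded algebra. It has the same rule, except that recrossing two strands of distinct unjoined colours gives zero.

Concatenation defines associative embeddings $A_m\otimes A_n\to A_{m+n}$. The $g_s$ satisfy the braid relations, and distinguished coset representatives give free bases on both sides. As for Hecke algebras, filtering by the length of distinguished double coset representatives gives the Mackey filtration. Thus $A$ is a quadratically generated tower and $G(A)$ is a Hopf algebra.

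It remains to check duality. The anti-automorphism fixing all $g_s$ and $1_u$ gives a duality $M\mapsto M^*$ that commutes with restriction. Simple modules of the Hecke towers are self-dual. Lemma 3.1 used only Frobenius reciprocity and the Hopf axiom in $G$, so it applies here. By induction, it shows that all simple $A_n$-modules are self-dual.

Consequently $\operatorname{Coind}Y=(\operatorname{Ind}Y^*)^*$ has the same class as $\operatorname{Ind}Y$. This gives
$$\langle\operatorname{Res}P,Y\rangle=\langle P,\operatorname{Coind}Y\rangle=\langle P,\operatorname{Ind}Y\rangle .$$
The other adjunction is Frobenius reciprocity. So $A$ is a Hopf tower, with graph $\Gamma$ and $A^c=H^c$. Theorem 2 identifies $K(A)$ with the required graph product. ∎

**Corollary.** Let $A$ be a Hopf tower with $A_1$ semisimple and $r$ colours. If $A_3$ has $r(r+1)^2$ simple modules, then $K(A)=\mathbf{MR}^{(r)}$ with its coloured ribbon basis.

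*Proof.* The recursion in the proof of Theorem 1 forces $g_2=r(r+1)$. So $\Gamma$ has no edges and every $A_2^c$ is semisimple. Theorem 4 applies. Equality in degree $3$ then requires every factor to have rank $4$ in that degree, so every factor is $\mathbf{NSym}$. ∎
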